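\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Zhat}{\widehat{\bZ}_2}
\newcommand{\Qhat}{\widehat{\bQ}_2}
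\newcommand{\Zhalf}{\bZ[\tfrac12]}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Surgery obstructions and representations]{Closed manifold surgery obstructions and Stiefel--Whitney classes of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group we compute the kernel of the oriented surgery assembly map in even degrees, for surgery up to homotopy equivalence. The answer is given by Stiefel--Whitney classes of real and quaternionic representations. It corrects a criterion of Hambleton and \"Unl\"u, and produces a counterexample to the Oozing Conjecture of order $256$. In each codimension $j=2^l\geq 4$, the smallest counterexample has order between $2j^2/9$ and $4j^4$.
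\end{abstract}

\maketitle

\section{Introduction}

A degree one normal map to a closed oriented $n$-manifold with fundamental group $\pi$ has a surgery obstruction in $L^h_n(\bZ\pi)$. For $n\geq 5$ this obstruction vanishes exactly when the map is normally cobordant to a homotopy equivalence. When $\pi$ is finite, the formulas of Wall \cite{Wall-formulae} and Taylor--Williams \cite{TW} express it by means of characteristic classes and the components
$$\mathscr I^h_j\colon H_j(\pi;\bZ_{(2)})\to L^h_j(\bZ\pi)_{(2)},\qquad
\kappa^h_j\colon H_j(\pi;\cy2)\to L^h_{j+2}(\bZ\pi)_{(2)}$$
of the assembly map. To decide whether a given surgery problem can be solved, one needs the kernels of these homomorphisms. A class lies in the kernel if and only if its transfer to a Sylow $2$-subgroup does, so it suffices to consider $2$-groups.

\smallskip
Hambleton, Milgram, Taylor and Williams \cite[Theorems A, 2.1, 6.8]{HMTW} proved that $\mathscr I^h_j=0$ for $j>0$, that $\kappa^h_j=0$ if $j>4$ is not a power of two, and that
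\begin{equation}\label{eq:square}
\kappa^h_{2^{r+2}}=\kappa^h_4\circ s_r,
\end{equation}
where $s_r$ is dual to the $2^r$-th power map on $H^4(\pi;\cy2)$. Their work also covers the remaining odd degrees: $\kappa_1^h$ is injective, and $\kappa_3^h$ is detected on quaternion subquotients, where it gives the example of Cappell and Shaneson \cite{CS}. This leaves the kernels of $\kappa^h_2$ and $\kappa^h_4$. The first is known for special classes, such as abelian groups (see \cite[Theorem A]{HU}).

The Oozing Conjecture predicted that $\kappa^h_j=0$ for all $j\geq4$. Hambleton and \"Unl\"u \cite{HU} disproved it with a group of order $2^{14}$. They detect $\kappa_4^h$ in the weakly simple $L$-theory of $\Zhat\pi$, where it becomes a homomorphism $\lambda_4$ from $H_4(\pi;\cy2)$ to the Tate cohomology group
\begin{equation}\label{eq:wh}
H^1(\Wh'(\Zhat\pi))\cong\{g\in\pi^{\ab}: g^2=1\}\big/\la\, [x] : x\text{ is conjugate to }x^{-1}\ra .
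\end{equation}
Their Theorem E states that $\kappa^h_4(\pi)\neq0$ if and only if $\lambda_4(\pi)\neq0$. We will see that there are further obstructions, which $\lambda_4$ does not detect. The paper contains:
\begin{enumerate}
\item the kernel of $\kappa^h_{2^l}$ for every $l\geq1$ and every finite $2$-group (Theorem A);
\item a group of order $2^8$ with $\kappa^h_4\neq0$ and $\lambda_4=0$ (Theorem B);
\item polynomial upper and lower bounds for the order of the smallest counterexample in each codimension $2^l\geq 4$ (Theorem C).
\end{enumerate}
The map $L'_{2k}(\bZ\pi)\to L^h_{2k}(\bZ\pi)$ is injective \cite[p.~78]{Wall-VI}, so these results hold equally for the weakly simple homomorphisms $\kappa'_j$.

\subsection{Results on the kernels}
An element $x\in\pi$ is \emph{real} if it is conjugate to $x^{-1}$. For a real or quaternionic representation $V$, let $\cd(x,V)$ be the codimension of the fixed space $V^x$, over $\bR$ or $\bH$ respectively. For quaternionic $V$, let $\nu(x,V)$ be the number of eigenvalues of $x$ on the underlying complex representation, counted with multiplicity, which belong to $\{e^{2\pi i/2^k}: k\geq2\}$.

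\begin{definition}
A real representation $U$ is \emph{admissible} if $\det U=1$ and
$$\cd(x,U)\equiv0\pmod4\qquad\text{for every real }x\in\pi.$$
A quaternionic representation $V$ is \emph{admissible} if there is a quaternionic representation $V'$, possibly zero, such that
$$\cd(x,V)\equiv\nu(x,V')\pmod2\qquad\text{for every real }x\in\pi.$$
\end{definition}

These are linear conditions, which can be read off from the character table and its power maps. We write $w_i$ for the Stiefel--Whitney classes of the underlying real representation.

\begin{thma}
Let $\pi$ be a finite $2$-group.
\begin{enumerate}
\item A class $z\in H_2(\pi;\cy2)$ has $\kappa^h_2(z)=0$ if and only if $\la w_2(U),z\ra=0$ for every admissible real representation $U$.
\item Let $j=2^l\geq4$. A class $z\in H_j(\pi;\cy2)$ has $\kappa^h_j(z)=0$ if and only if $\la w_4(V)^{j/4},z\ra=0$ for every admissible quaternionic representation $V$.
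\end{enumerate}
In particular, the Oozing Conjecture holds for $\pi$ if and only if $w_4(V)=0$ for every admissible quaternionic representation $V$.
\end{thma}

For a normal map $f$, let $z_j\in H_j(\pi;\cy2)$ be the image of the characteristic class $\mathrm{ARF}_j(f)$ of \cite{HMTW}. By \cite[Theorem A]{HMTW}, the obstruction of $f$ is the sum of its simply connected part and either $\kappa_2^h(z_2)$, if $n\equiv0 \pmod 4$, or $\kappa_4^h(\sum_r s_rz_{2^{r+2}})$, if $n\equiv2\pmod4$. Theorem A therefore has the following geometric form.

\begin{corollary}
Let $f$ be a degree one normal map to a closed oriented manifold of even dimension $n\geq6$, whose fundamental group is a finite $2$-group. Then $f$ is normally cobordant to a homotopy equivalence if and only if its simply connected obstruction vanishes and
\begin{enumerate}
\item for $n\equiv0\pmod4$, we have $\la w_2(U),z_2\ra=0$ for all admissible real $U$;
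\item for $n\equiv2\pmod4$, we have $\sum_{r\geq0}\la w_4(V)^{2^r},z_{2^{r+2}}\ra=0$ for all admissible quaternionic $V$.
\end{enumerate}
\end{corollary}

\subsection{Results in codimension four}
If $\chi$ is a linear character which is trivial on all real elements, then the quaternionic representation $\chi\oplus\bar\chi$ is admissible, and its class $w_4$ is $c_1(\chi)^2$ mod $2$. These representations account precisely for $\lambda_4$. Irreducible characters of quaternionic type give something new.

\begin{thmb}
There is a group $\pi$ of order $256$ such that $\kappa^h_4(\pi)\neq0$ and $H^1(\Wh'(\Zhat\pi))=0$.
\end{thmb}

\begin{remark}
The computer searches reported in \cite{HU} had suggested that no counterexample has order below $512$. Theorem B also shows that the implication $\kappa'_4\neq0\Rightarrow\lambda_4\neq0$ of \cite[Theorem E]{HU} is false. That implication is derived from \cite[Lemma 3.4]{HU}, according to which torsion in $L'_{2k}(\bZ\pi)$ is detected over $\Zhat\pi$ and $\bZ\pi^{\ab}$, and our group contradicts the lemma as well. The opposite implication, on which the example of order $2^{14}$ rests, is correct. The lemma is also used for \cite[Corollary D]{HU}, which has since been applied to $4$-manifolds \cite{KN}. In Section \ref{sec:two} we check that this corollary remains valid.
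\end{remark}

\subsection{Results in higher codimensions}
Examples in every codimension $2^l\geq4$ are asserted in \cite[Corollary 1.5]{HU}, but the construction given there treats codimension four. We find examples whose order is polynomial in the codimension, and show that polynomial growth is necessary.

\begin{thmc}
Let $j=2^l\geq4$.
\begin{enumerate}
\item A Sylow $2$-subgroup of the Suzuki group $Sz(2^{2l+1})$, which has order $4j^4$, satisfies $\kappa^h_j\neq0$.
\item If $\pi$ is a finite group with $\kappa^h_j(\pi)\neq0$, then its Sylow $2$-subgroups have order greater than $2j^2/9$.
\end{enumerate}
\end{thmc}

We do not treat surgery up to simple homotopy equivalence, and we leave the following open.

\begin{question}
Is $256$ the least order of a group with $\kappa_4^h\neq0$? Is the exponent $4$ in Theorem C optimal?
\end{question}

Like \cite{HU}, we start from the lift of $\kappa_j$ to forms over $\bZ[(1+\sqrt5)/2]$ constructed in \cite{HMTW}. In Section \ref{sec:lift} we compute the Pfaffians of the lifted form at the prime $5$. Section \ref{sec:log} studies certain $2$-adic units by the integral logarithm of Oliver and M.~Taylor. In Section \ref{sec:proof} we compare the two by means of spinor norms. The arithmetic approach to $L$-groups is Wall's \cite{Wall-VI}, and the use of determinants and Pfaffians as functions of a character follows Fr\"ohlich \cite{Fr}. The last three sections contain the applications.

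\section{The lifted homomorphisms}\label{sec:lift}

In Sections \ref{sec:lift}--\ref{sec:proof}, $\pi$ is a finite $2$-group, $j\in\{2,4\}$ and $\eta=(-1)^{j/2}$. A \emph{$j$-representation} is a real representation if $j=2$, and a quaternionic one if $j=4$. We regard it as a complex representation with an invariant non-singular $(-\eta)$-symmetric bilinear form. It is \emph{oriented} if its determinant is trivial, which is automatic for $j=4$. An irreducible character is \emph{active} if its Frobenius--Schur indicator is $-\eta$. Every $j$-representation is a sum of active irreducibles and representations $X\oplus\overline X$.

We use the following classical facts about the character fields $\bQ(\chi)$. The prime $2$ is totally ramified in each of them. In the real ones, $5$ is inert and the narrow class number is odd (Weber). The simple factor of $\bQ\pi$ belonging to $\chi$ is a matrix algebra over $\bQ(\chi)$ unless $\chi$ has indicator $-1$ (Roquette).

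Let $R=\bZ[\varepsilon]$, where $\varepsilon=(1+\sqrt5)/2$, and let $\sigma$ be its non-trivial automorphism. Then $\varepsilon+\sigma\varepsilon=1$ and $\varepsilon\cdot\sigma\varepsilon=-1$, and $\varepsilon$ has order four in $R/\sqrt5=\bF_5$. Put $R_\ell=R\otimes\widehat\bZ_\ell$.

For a matrix $M$ over a group ring, $M^*$ is obtained by transposing and inverting the group elements, and $M^\dagger=\sigma(M)^*$. If $\Lambda$ is a torsion-free commutative ring and $M\in GL_n(\Lambda\pi)$, we denote the reduced norm by $\Det M$. For $a=\Det M$, the determinant of $M$ in a representation $V$ with character $\chi$ is written
$$a_V=a_\chi\in(\Lambda\otimes\bQ(\chi))^\times.$$
Thus $(a^*)_\chi=a_{\bar\chi}$. The automorphism $\sigma$ always acts on the factor $\Lambda$. We identify $\pi^{\ab}$ with $\Det\pi$.

\subsection{The factorization}
An element of the group $L^{\tilde Y}_j(R\pi)$ of \cite{HMTW} is represented by an invertible matrix $h=\eta h^\dagger$ over $R\pi$ with $\Det h\in R^\times\pi^{\ab}$. Two matrices represent the same element if, after adding hyperbolic planes, $h'=M^\dagger hM$ with $\Det M\in R^\times\pi^{\ab}$. The transfer takes $h$ to the $(-\eta)$-quadratic form $\trf(h)=\Tr(\varepsilon h/\sqrt5)$ on the underlying free $\bZ\pi$-module.

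\begin{theorem}[{\cite[1.16, 7.2, 7.3]{HMTW}; see also \cite[\S\S3.2--3.3]{HU}}]
There are homomorphisms $\tilde\kappa_j\colon H_j(\pi;\cy2)\to L_j^{\tilde Y}(R\pi)$, natural in $\pi$, such that $\kappa'_j=\trf\circ\,\tilde\kappa_j$. The component in $\pi^{\ab}$ of the discriminant of $\tilde\kappa_j(z)$ is $\beta(z)$ for $j=2$, and $\beta(s_*z)$ for $j=4$. Here $\beta$ is the integral Bockstein and $s_*$ is dual to squaring on $H^2(\pi;\cy2)$.
\end{theorem}

Fix $z\in H_j(\pi;\cy2)$. By naturality, $\tilde\kappa_j(z)$ maps to zero for the trivial group. We can therefore represent it by a matrix $h$ whose augmentation is $h_0$, the sum of $n\geq2$ hyperbolic planes. Then $\Det h=g\cdot\Det h_0$, where $g\in\pi^{\ab}$ satisfies $g^2=1$ and
\begin{equation}\label{eq:disc}
g_X=(-1)^{\la c_1(X)^{j/2},\,z\ra}\qquad\text{for every complex representation }X.
\end{equation}

\subsection{Pfaffians}
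Choose a place of $\overline\bQ$ above $5$. Reduction identifies complex representations of $\pi$ with representations over $\overline\bF_5$, and preserves orthogonal and symplectic types. Let $(V,\phi)$ be a $j$-representation, viewed over $\overline\bF_5$. The reduction of $h$ modulo $\sqrt5$ defines an alternating form $\phi_h(x,y)=\sum_{i,k}\phi(x_i,h_{ik}y_k)$ on $V^{2n}$. The ratio
$$\Pf_V(h)=\Pf(\phi_h)/\Pf(\phi_{h_0})$$
is independent of the basis and of $\phi$, and is multiplicative in $V$ and in $h$. The usual properties of Pfaffians give
\begin{equation}\label{eq:pf}
\Pf_V(h)^2=g_V,\qquad \Pf_{X\oplus\overline X}(h)=g_X,\qquad \Pf_V(M^\dagger hM)=(\Det M)_V\Pf_V(h).
\end{equation}
Hence $\Pf_V(h)=\varepsilon^{p(V)}\in\bF_5^\times$ for a unique $p(V)\in\{0,1,2,3\}$.

\begin{lemma}\label{lem:pf}
If $V$ is oriented, then $p(V)\equiv2\la w_j(V),z\ra\pmod4$.
\end{lemma}

\begin{proof}
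We first check that $\Pf_V(h)$ depends only on $z$ and $V$. After stabilization, two choices of $h$ are related by a matrix $M$ with $\Det M=rk$, where $r\in R^\times$ and $k\in\pi^{\ab}$. The augmentation of $M$ is an isometry of $h_0$ with determinant $r$. Modulo $\sqrt5$ it is symplectic if $j=2$, so $r\equiv1$. If $j=4$ it is orthogonal, so $r\equiv\pm1$, and $V$ has even complex dimension. In both cases $(\Det M)_V\equiv1$.

Both sides of the formula are thus additive in $z$ and $V$, and natural for group homomorphisms. They agree for $\pi=C_2$, by \eqref{eq:disc} and \eqref{eq:pf}, because $V$ is then a sum of trivial representations and representations $X\oplus\overline X$. We reduce to this case.

A $j$-representation of a $2$-group is a sum of representations induced from pieces of real dimension at most two ($j=2$), or of quaternionic dimension one ($j=4$). Therefore $V$ is pulled back from a product $\Pi$ of wreath products $D\wr C_2\wr\dots\wr C_2$. Here $D$ is $O(1)$ or a dihedral $2$-subgroup of $O(2)$ if $j=2$, and a generalized quaternion $2$-subgroup of $Sp(1)$ if $j=4$. By Quillen \cite[\S3]{Q}, for any finite group $D$,
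\begin{equation}\label{eq:quillen}
H^*(D\wr C_2;\cy2)\text{ is detected on }D\times D\text{ and }\diag(D)\times C_2.
\end{equation}

If $j=2$, we use the oriented representation $V\oplus\det V$ of $\Pi$. The cohomology of a dihedral group is detected on elementary abelian subgroups, hence so is that of $\Pi$. A non-zero quadratic form over $\bF_2$ takes a non-zero value, so $H_2(\Pi;\cy2)$ is generated by classes from subgroups of order two.

If $j=4$, then \eqref{eq:quillen} shows inductively that $H_4(\Pi;\cy2)$ is generated by classes from subgroups on which $V$ is a sum of quaternionic lines. By additivity and naturality we may assume that $\pi=D\subset Sp(1)$. In that case $H_4(C_2;\cy2)\to H_4(D;\cy2)$ is onto.
\end{proof}

\subsection{Two isometries}
For an irreducible character $\chi$ which is not active, define $p(\chi)\in\{0,1\}$ by $g_\chi=(-1)^{p(\chi)}$. This equation now holds for all irreducible $\chi$. The function $p$ is constant on Galois orbits. For active $\chi$ this is because $\Pf_\chi(h)\in\bF_5$ and $5$ is inert in $\bQ(\chi)$.

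\begin{lemma}\label{lem:AB}
We have $h=A^\dagger h_0A=B^\dagger h_0B$, where
\begin{enumerate}
\item $A\in GL_{2n}(R_2\pi)$ has augmentation $1$;
\item $B\in GL_{2n}(R[\frac12]\pi)$ and $(\Det B)_\chi=\varepsilon^{p(\chi)}$ for all irreducible $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The augmentation ideal $I$ of $R_2\pi$ is topologically nilpotent. If $h\equiv h_0$ modulo $I^r$, then $A_r=1+\varepsilon h_0^{-1}(h-h_0)$ satisfies $A_r^\dagger h_0A_r\equiv h$ modulo $I^{2r}$. Successive approximation gives $A$.

(ii) Put $b_\chi=\varepsilon^{p(\chi)}$, so that $bb^\dagger=g$. The solutions of
$$h=B^\dagger h_0B,\qquad \Det B=b$$
form a torsor under the simply connected $\bQ$-group $SU(h_0)$, whose simple factors are isotropic. By the Hasse principle and strong approximation \cite[Theorems 6.6 and 7.12]{PR}, it is enough to find solutions over $\bR$ and over $\widehat\bZ_\ell$ for each odd prime $\ell$.

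Over $\bR$ the ring is $\bR\pi\times\bR\pi$, and $\dagger$ interchanges the factors. In the factor where $\varepsilon>0$, choose any matrix of reduced norm $b$. The first equation then determines the other component. For $\ell\neq2,5$ we have a torsor under a smooth group scheme with connected fibres, which has a point by Lang's theorem and Hensel's lemma.

For $\ell=5$ we first work over $\bF_5\pi$, one involution-invariant factor at a time. At a character which is not active, the solutions form a torsor under a special linear, special unitary or special orthogonal group, and Lang's theorem applies. At an active character $\chi$ we have two alternating forms of the same rank. They are isometric, and by \eqref{eq:pf} every isometry has determinant $\Pf_\chi(h)=b_\chi$.

This solution lifts to an isometry $B$ over $R_5\pi$ as in (i), with $\frac12$ in place of $\varepsilon$. The central unit $c=b/\Det B$ satisfies $c\equiv1$ modulo $\sqrt5$ and $cc^\dagger=1$. Such units form a uniquely $2$-divisible group. Multiplication by $c_\chi^{1/(2\chi(1))}$ on one hyperbolic plane is thus an isometry of $h_0$ with reduced norm $c$, and we use it to correct $B$.
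\end{proof}

\section{Some $2$-adic units}\label{sec:log}

\subsection{The integral logarithm}
Let $W\supset R_2$ be the union of the rings of integers $\Lambda$ of the finite unramified extensions of $\Qhat$. Its Frobenius automorphism extends $\sigma$ and is given the same name. Let $\cK(\Lambda)$ be the group of reduced norms of matrices over $\Lambda\pi$ with augmentation $1$. Let $\bar I(\Lambda)$ be the kernel of the augmentation on the free $\Lambda$-module spanned by the conjugacy classes of $\pi$. Put $\Phi(\sum a_xx)=\sum\sigma(a_x)x^2$ and $\Gamma=(1-\frac12\Phi)\circ\log$. By \cite[Theorems 6.6 and 7.3]{Oliver} there is a natural exact sequence
$$1\to\pi^{\ab}\to\cK(\Lambda)\xrightarrow{\ \Gamma\ }\bar I(\Lambda)\xrightarrow{\ \omega_\Lambda\ }\pi^{\ab}\to1,
\qquad \omega_\Lambda\Big(\sum a_xx\Big)=\prod x^{\Tr a_x}.$$
The map $\Gamma$ commutes with $\sigma$ and $*$. We write $\omega=\omega_{\Zhat}$, and $\cK(W)$, $\bar I(W)$ for the unions over $\Lambda$. Part (iii) below is a case of Taylor's fixed point theorem.

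\begin{lemma}\label{lem:log}
\begin{enumerate}
\item The map $\Gamma\colon\cK(W)\to\bar I(W)$ is onto, with kernel $\pi^{\ab}$.
\item There is a constant $\alpha\in\Zhat^\times$ such that $\sigma(f)/f=\omega(\Gamma f)^\alpha$ whenever $f\in\cK(W)$ and $\Gamma f\in\bar I(\Zhat)$.
\item The fixed subgroup of $\sigma$ on $\cK(W)$ is $\cK(\Zhat)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension of $\Lambda$ of degree $d$ raises $\omega_\Lambda$ to the $d$-th power, and (i) follows. The rule $\Gamma f\mapsto\sigma(f)/f$ defines a natural homomorphism $\bar I(\Zhat)\to\pi^{\ab}$ which vanishes on $\ker\omega$. By naturality for cyclic groups, it equals $\omega^\alpha$ for some $\alpha\in\Zhat$. For $\pi=C_2$, a unit of $W\pi$ fixed by $\sigma$ lies in $\Zhat\pi$, so this homomorphism is non-trivial and $\alpha$ is odd. Finally, (iii) follows from (ii) and exactness.
\end{proof}

\subsection{Square classes}
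Choose $m\geq3$ with $2^m>|\pi|$. Put $\zeta=e^{2\pi i/2^m}$, $K=\bQ(\zeta+\zeta^{-1})$ and $\Delta=\Gal(K/\bQ)$. For a subfield $F\subseteq K$, let $\cO_F$ be the ring of integers of its $2$-adic completion. Define $\cS_F\subset\cO_F^\times$ to be the group of squares if $j=4$, and the group generated by the squares and the global units of $F$ if $j=2$. We omit the subscript when $F=K$.

\begin{lemma}\label{lem:S}
We have $5\notin\cS$ and $\cS\cap\cO_F^\times=\cS_F$. If $j=2$, then $\cS$ has index two in $\cO^\times$.
\end{lemma}

\begin{proof}
The completions are totally ramified, so $5$ is not a square in them. Each step in the tower of subfields is obtained by adjoining the square root of a uniformizer, so a unit which is not a square remains so. This proves the case $j=4$.

Modulo squares, $\cO_F^\times$ has rank $[F:\bQ]+1$, and the global units have rank $[F:\bQ]$. Suppose that a global unit is locally a square or five times a square. Its square root generates an extension unramified at all finite primes. Since the narrow class number is odd, the unit is a global square. For $j=2$ it follows that $\cO_F^\times/\cS_F$ has order two and is generated by $5$, for every $F$.
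\end{proof}

Let $\la T\ra$ be cyclic of order $2^{m+1}$. Choose a unit $E(T)\in W\la T\ra$ with $E(1)=1$ and $\Gamma E=T-1$. Substitution gives, for each $x\in\pi$, an element $E(x)\in\cK(W)$ with
$$\Gamma E(x)=x-1,\qquad \sigma E(x)=x^\alpha E(x).$$
Its value $E(x)_V$ is the product of the $E(\xi)$ over the eigenvalues $\xi$ of $x$ on $V$. For a $j$-representation $V$ and $k\in\pi^{\ab}$, define $[k]_V\in\{0,1\}$ by $k_V=(-1)^{[k]_V}$.

\begin{lemma}\label{lem:E}
The following hold for all $x\in\pi$ and all $j$-representations $V$.
\begin{enumerate}
\item If $j=2$, then $E(x)_V\in\sqrt5^{\;\cd(x,V)+2\delta[x]_V}\,\cS$, for a constant $\delta\in\{0,1\}$.
\item If $j=4$, then
$$E(x)_V\in5^{\,\cd(x,V)}\prod_{\tau\in\Delta}n_\tau^{\,\nu(x,\tau^{-1}V)}\ \cS,$$
for fixed units $n_\tau$ which, together with $5$, are linearly independent in $\cO^\times/\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
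Since $\sigma E(-1)=-E(-1)$, we have $E(-1)=e\sqrt5$ with $e\in\Zhat^\times$. The unit $N(T)=E(T)E(T^{-1})$ is fixed by $\sigma$, so it lies in $\Zhat\la T\ra$. It satisfies $N(-1)=5e^2$ and
$$\log N(T)=\sum_{r\geq0}2^{-r}\big(T^{2^r}+T^{-2^r}-2\big),$$
where the sum is finite. It follows that
$$N(T)N(-T)\big/\big(N(-1)N(T^2)\big)$$
has logarithm zero and augmentation one. It is therefore an element of $\la T\ra$, and it has order at most two because it is fixed by $*$. In particular it takes the value $1$ at every $\xi\in\la\zeta\ra$. The units $n(\xi)=N(\xi)/N(-1)\in\cO^\times$ thus satisfy
\begin{equation}\label{eq:dist}
n(\xi)\,n(-\xi)=n(\xi^2),\qquad n(\xi^{-1})=n(\xi).
\end{equation}
If $-1$ has multiplicity $\mu$ as an eigenvalue of $x$, then
\begin{equation}\label{eq:prod}
E(x)_V=(e\sqrt5)^{\mu}\prod 5e^2\,n(\xi),
\end{equation}
where the product runs over the pairs $\{\xi,\xi^{-1}\}$ of eigenvalues other than $\pm1$.

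Suppose that $j=2$. If $\xi$ has order at least four, then $-\xi$ is Galois conjugate to $\xi$. Since $\cS$ is Galois invariant of index two, \eqref{eq:dist} gives $n(\xi^2)\in\cS$. Now (i) follows from \eqref{eq:prod}, with $e\in5^\delta\cS$.

Suppose that $j=4$, and put $n_\tau=\tau(n(\zeta))$. For $\xi$ of order $2^k\geq4$, relation \eqref{eq:dist} expresses $n(\xi)$ as the product of those $n_\tau$ for which $\tau$ carries the pair $\{e^{\pm2\pi i/2^k}\}$ to $\{\xi^{\pm1}\}$. Substitution in \eqref{eq:prod} gives the formula in (ii).

It remains to prove independence. The relations among the $n_\tau$ modulo $\la5\ra\cS$ form an ideal of $\bF_2\Delta$. Every non-zero ideal contains the sum of the group elements, and $\prod_\tau n_\tau=n(i)\in\Zhat^\times$. By Lemma \ref{lem:S} it is enough to show that $n(i)\equiv3\pmod4$. Modulo $T^4-1$, write $E=\sum_{k=0}^3e_kT^k$ and $N=c_0+c_1(T+T^{-1})+c_2T^2$. Then $c_2=2(e_0e_2+e_1e_3)$ is even. The coefficient $c_1$ is odd, because $4c_1=N(1)-N(-1)\equiv4\pmod8$. Hence $N(i)=1-2c_1-2c_2\equiv3\pmod4$, whereas $N(-1)\equiv1\pmod 4$.
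\end{proof}

\section{The proof of Theorem A}\label{sec:proof}

The main step is a criterion for vanishing in terms of the invariants $g$ and $p$ of the lifted form.

\begin{proposition}\label{prop:main}
We have $\kappa_j^h(z)=0$ if and only if there exists $f\in\cK(W)$ such that
\begin{itemize}
\item[(a)] $\sigma f=gf$;
\item[(b)] $\Gamma f=(\Gamma f)^*$;
\item[(c)] $f_\chi\in\sqrt5^{\;p(\chi)}\cS$ for every active $\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a double coset.}
Let $q=\trf(h)$ and $q_0=\trf(h_0)$, and let $\bG$ be the isometry group of the hyperbolic form $q_0$. Then $\kappa^h_j(z)=0$ if and only if $q\cong q_0$ after adding hyperbolic planes to $h$ and $h_0$. We extend $A$ and $B$ by the identity when doing so.

The matrices $A$ and $B$ of Lemma \ref{lem:AB} are isometries from $q$ to $q_0$ over $\Zhat$ and $\Zhalf$ respectively. Put $C=AB^{-1}\in\bG(\Qhat)$. An isometry defined over both rings is defined over $\bZ$, so
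\begin{equation}\label{eq:coset}
q\cong q_0\iff C\in\bG(\Zhat)\,\bG(\Zhalf).
\end{equation}

\smallskip
\emph{Step 2: determinants and spinor norms.}
Over $\bQ$, the group $\bG$ has one factor for each Galois orbit of irreducible characters. The factor is of unitary type if $\chi\neq\bar\chi$, of orthogonal type if $\chi$ is active, and of symplectic type otherwise. On the identity component $\bG^0$, let $\theta_\chi$ be the reduced norm in the first case, and the spinor norm (a square class) in the second. Write $\theta=(\theta_\chi)$.

The kernel of $\theta$ on $\bG^0(\Qhat)$ is the image of the $\Qhat$-points of the simply connected cover of the derived group. By strong approximation, this kernel is contained in $\bG(\Zhat)\bG(\Zhalf)$.

On the stabilizer $GL$ of a pair of complementary Lagrangians, the spin cover is obtained by extracting a square root of the determinant. For a hyperbolic isometry $H(M)=\diag(M,(M^*)^{-1})$ with $\Det M=u$, we therefore have
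\begin{equation}\label{eq:hyp}
\theta_\chi(H(M))=(u/u^*)_\chi\quad(\chi\neq\bar\chi),\qquad
\theta_\chi(H(M))=u_\chi\quad(\chi\text{ active}).
\end{equation}
At an active $\chi$, the isometry group of $h_0$ also becomes such a stabilizer over an algebraic closure, the Lagrangians being the eigenspaces of $\sqrt5$. Its spin cover is thus pulled back along the reduced norm from the squaring map of the norm one torus of $\bQ(\chi,\sqrt5)/\bQ(\chi)$. The square roots of $e/\sigma e$ in this torus are $\pm e/\sqrt{e\cdot\sigma e}$. Hence an isometry of $h_0$ with reduced norm $e/\sigma e$ at $\chi$ has spinor norm $e\cdot\sigma e$.

\smallskip
\emph{Step 3: the invariants of $C$.}
Let $a=\Det A\in\cK(R_2)$. Then $aa^\dagger=g$, so $(\Gamma a)^\dagger=-\Gamma a$. Choose $y\in\cK(W)$ with $\Gamma y=\varepsilon\,\Gamma a$. Then $\Gamma(y/y^\dagger)=\Gamma a$, so $a=k\,y/y^\dagger$ for some $k\in\pi$. The element $y_0=\Det(\varepsilon+\sigma(\varepsilon)k)$ satisfies $y_0/y_0^\dagger=k$. After replacing $y$ by $yy_0$ we have
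$$a=y/y^\dagger,\qquad \sigma^2y=gy,$$
where the second equation restates $aa^\dagger=g$. Put $v=y\cdot\sigma y$, so that $\sigma v=gv$. We claim that
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta_\chi(C)&=\pm(v/v^*)_\chi&&\text{if }\chi\neq\bar\chi,\\
\theta_\chi(C)&=v_\chi\,(-\sqrt5)^{-p(\chi)}&&\text{if $\chi$ is active}.
\end{aligned}
\end{equation}
As a matrix over $R\otimes\Qhat\pi$, the element $C$ has reduced norm $d$, where $d_\chi=a_\chi\varepsilon^{-p(\chi)}$. Its reduced norm over $\Qhat\pi$ is $d\cdot\sigma d$, and $a\cdot\sigma a=gv/v^*$. This gives the first formula.

For the second, let $\zeta_5\in W$ satisfy $\zeta_5+\zeta_5^{-1}=\varepsilon^{-1}$, and put $t=\zeta_5-\zeta_5^{-1}$. Then $t/\sigma t=\varepsilon$, $\sigma^2t=-t$ and $t\cdot\sigma t=-\sqrt5$. The element $e=y_\chi t^{-p(\chi)}$ is fixed by $\sigma^2$, because $g_\chi=(-1)^{p(\chi)}$. Since $\chi=\bar\chi$, we have $d_\chi=e/\sigma e$, and Step 2 gives the claim.

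\smallskip
\emph{Step 4: necessity.}
Suppose that $C=\gamma_2\gamma$, with $\gamma_2\in\bG(\Zhat)$ and $\gamma\in\bG(\Zhalf)$. The odd-dimensional groups $L^h_*(\Zhat\pi)\cong L^h_*(\bF_2)$ vanish \cite[\S1.2]{Wall-VI}. This means that, after stabilization, $\gamma_2$ is a product of unipotent block triangular matrices, hyperbolic isometries $H(M)$, and copies of the isometry which interchanges the two summands of one hyperbolic plane.

The unipotent matrices lie in $\ker\theta$. The interchange is defined over $\bZ$, and normalizes the group of hyperbolic isometries modulo $\ker\theta$, so it can be absorbed into $\gamma$. Thus
$$\theta(C)=\theta(H(M))\,\theta(\gamma),\qquad M\in GL(\Zhat\pi),\quad\gamma\in\bG^0(\Zhalf).$$
Write $\Det M=u_0u$ with $u_0\in\Zhat^\times$ and $u\in\cK(\Zhat)$. Then $f=v/u$ satisfies (a).

If $\chi\neq\bar\chi$, then $\theta_\chi(\gamma)$ is a unit away from $2$, with absolute value one at every archimedean place. There is only one prime above $2$, so $\theta_\chi(\gamma)$ is a root of unity. By \eqref{eq:hyp} and \eqref{eq:theta}, the element $f/f^*$ has finite order, which gives (b).

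Let $\chi$ be active. The spin cover is \'etale away from $2$, so $\theta_\chi(\gamma)$ has even valuation at the odd primes of $\bQ(\chi)$. By \eqref{eq:hyp} and \eqref{eq:theta}, the same holds at the prime above $2$. The class number is odd, so $\theta_\chi(\gamma)$ is represented by a global unit. If $j=4$, the groups of real points are the connected groups $SO^*$, so this unit is totally positive and hence a square. In both cases $\theta_\chi(\gamma)$ is represented by an element of $\cS$.

Finally, $u_0^{\chi(1)}\in\cS$. For $j=4$ this holds because $\chi(1)$ is even. For $j=2$, evaluation at the trivial character gives $u_0\in\cS$. This proves (c). The sign in \eqref{eq:theta} does not matter, since $p(\chi)$ is even for $j=4$ and $-1\in\cS$ for $j=2$.

\smallskip
\emph{Step 5: sufficiency.}
Given $f$, Lemma \ref{lem:log}(iii) shows that $v/f=\Det M$ for some invertible matrix $M$ over $\Zhat\pi$. Put $C'=H(M)^{-1}C$.

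If $\chi\neq\bar\chi$, then $\theta_\chi(C')=\pm(f/f^*)_\chi$. By (b) we have $f/f^*\in\pi^{\ab}$, so this value is a root of unity $\xi\in\bQ(\chi)$. We can write $\xi=e_\chi/\bar e_\chi$, where $e_\chi\in\bQ(\chi)$ is a unit away from $2$. Indeed, take $e_\chi=1+\xi$ if $\xi\neq-1$. For $\xi=-1$, note that $\bQ(\chi)$ contains $\rho-\rho^{-1}$ for some $2$-power root of unity $\rho\neq\pm1$.

If $\chi$ is active, then (c) and Lemma \ref{lem:S} show that $\theta_\chi(C')$ is trivial for $j=4$, and is the class of a global unit $e_\chi$ for $j=2$. Put $e_\chi=1$ in all remaining cases.

The ring $\Zhalf\pi$ is a maximal order, and the factors with $e_\chi\neq1$ are split. So $(e_\chi)=\Det M'$ for an invertible matrix $M'$ over $\Zhalf\pi$. Then $C\in H(M)\cdot\ker\theta\cdot H(M')$, and $q\cong q_0$ by Step 2 and \eqref{eq:coset}.
\end{proof}

\begin{proof}[The proof of Theorem A]
By \eqref{eq:square} it suffices to treat $j=2$ and $j=4$. If $f$ satisfies (a) and (b), then $\Gamma f$ is a $*$-invariant element of $\bar I(\Zhat)$. Such an element has the form $\sum_i(x_i-1)+Y+Y^*$, with real elements $x_i\in\pi$ and $Y\in\bar I(\Zhat)$. By Lemma \ref{lem:log}, the solutions of (a) and (b) are therefore exactly the elements
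$$f=k_0\,yy^*\prod_iE(x_i),$$
where $k_0\in\pi^{\ab}$, $\sigma y=ky$ for some $k\in\pi^{\ab}$, and the $x_i$ are real elements with
\begin{equation}\label{eq:g}
\prod_ix_i=g\in\pi^{\ab}.
\end{equation}
Every value of $k$ occurs. For active $\chi$ we have $(k_0)_\chi\in\cS$ and $(yy^*)_\chi=y_\chi^2\in5^{[k]_\chi}\cS$.

We also note that the eigenvalues of a real element $x$ on a complex representation $X$ are permuted by inversion. Consequently
\begin{equation}\label{eq:real}
x_X=(-1)^{\dim X/X^x},\qquad \nu(x,X\oplus\overline X)\equiv0\pmod2 .
\end{equation}

Let $j=4$. By Lemmas \ref{lem:pf} and \ref{lem:E}(ii), condition (c) says that
\begin{equation}\label{eq:four}
\sum_i\cd(x_i,V)\equiv\la w_4(V),z\ra,\qquad\sum_i\nu(x_i,V)\equiv0\pmod2
\end{equation}
for all active irreducibles $V$. By \eqref{eq:disc} and \eqref{eq:real}, condition \eqref{eq:g} is equivalent to \eqref{eq:four} for all $V=X\oplus\overline X$. So $\kappa_4^h(z)=0$ if and only if, on pairs of quaternionic representations, the mod $2$ functional $(V,V')\mapsto\la w_4(V),z\ra$ is a sum of functionals
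$$(V,V')\mapsto\cd(x,V)+\nu(x,V'),\qquad x\text{ real}.$$
This holds if and only if it vanishes on their common kernel, which proves (ii).

Let $j=2$. We apply Lemma \ref{lem:E}(i), and absorb $(\prod x_i)^\delta$ into $k$. Since $\sqrt5$ has order four modulo $\cS$, condition (c) becomes
\begin{equation}\label{eq:two}
p(U)-\sum_i\cd(x_i,U)\equiv2[k]_U\pmod4
\end{equation}
for all active irreducibles $U$. By \eqref{eq:pf} and \eqref{eq:real}, condition \eqref{eq:g} is the same congruence for all $U=X\oplus\overline X$.

The left side of \eqref{eq:two} is a homomorphism $RO(\pi)\to\cy4$. It has the form $2[k]_U$ for some $k$ exactly when it factors through $\det\colon RO(\pi)\to\Hom(\pi,\pm1)$, that is, when it vanishes on oriented representations. By Lemma \ref{lem:pf}, we conclude that $\kappa^h_2(z)=0$ if and only if the functional $\la w_2(U),z\ra$ on oriented representations is a sum of functionals $\frac12\cd(x,U)$ mod $2$, with $x$ real. Duality gives (i).
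\end{proof}

\section{A non-vanishing example for $\kappa_4$}\label{sec:ex}

From now on cohomology has coefficients in $\cy2$ unless indicated. For a quaternionic representation $V$ and a real line $L$, we have
\begin{equation}\label{eq:twist}
w_4(V\otimes L)=w_4(V)+(\dim_\bH V)\,w_1(L)^4 .
\end{equation}

\subsection{The group}
Let $Q_8=\la\mathbf i,\mathbf j\ra\subset\bH^\times$, and let $D=\{\diag(\pm1,\pm1)\}$. Let $G_1\subset Q_8\wr C_2\subset Sp(2)$ be generated by
$$b=\begin{pmatrix}0&\mathbf i\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}\mathbf j&0\\0&\mathbf j\end{pmatrix}.$$
We have $b^2=\diag(\mathbf i,\mathbf i)$ and $btb^{-1}=\diag(-\mathbf j,\mathbf j)$. The diagonal elements of $G_1$ are therefore the matrices $\diag(q,\pm q)$ with $q\in Q_8$, and $|G_1|=32$. The commutator subgroup is $D$, and $G_1^{\ab}=C_4\times C_2$ has basis $b,t$. Define a character by $\chi_1(b)=i$ and $\chi_1(t)=1$.

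Let $G_2=D\rtimes\la r\ra$, where $r$ has order $8$ and interchanges the diagonal entries. Define $\chi_2(er^m)=\det(e)\,i^m$ for $e\in D$. Our group is the fibre product
$$\pi=\{(g_1,g_2)\in G_1\times G_2:\chi_1(g_1)=\chi_2(g_2)\},$$
which has order $32\cdot32/4=256$. For $(g_1,er^m)\in\pi$, the matrix $g_1$ is diagonal exactly when $m$ is even. Hence
$$V_1\colon(g_1,er^m)\mapsto g_1,\qquad V_2\colon(g_1,er^m)\mapsto eg_1$$
are both representations of $\pi$ on $\bH^2$. Put $V=V_1\oplus V_2$, and let $a\in H^1(\pi)$ correspond to the character $\det(e)$.

\begin{lemma}\label{lem:adm}
The representation $V$ is admissible, and $w_4(V)=a^4$.
\end{lemma}

\begin{proof}
Let $x=(g_1,er^m)$ be real. Then $r^{2m}=1$, so $\chi_1(g_1)=\det e$ and $g_1$ is diagonal. If $g_1\notin D$, then $x$ has no non-zero fixed vector, and $\cd(x,V)=4$. If $g_1\in D$, then $\det e=1$. In this case $eg_1=\pm g_1$, and $\cd(x,V)$ is again even. Thus $V$ is admissible, with $V'=0$.

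Both $V$ and $a$ are pulled back from $D\rtimes(Q_8\wr C_2)=(C_2\times Q_8)\wr C_2$, so we may compare the two classes on the subgroups in \eqref{eq:quillen}. On the base group, $V=\bigoplus_{k=1,2}Y_k\otimes(1\oplus L_k)$, for quaternionic lines $Y_k$ and real lines $L_k$, and $a=w_1(L_1)+w_1(L_2)$. On the other subgroup, $V$ has the form $Y\otimes(1\oplus L)\otimes(1\oplus L')$, and $a=0$. In each case \eqref{eq:twist} gives $w_4(V)=a^4$.
\end{proof}

\subsection{The cohomology calculation}
Let $u\in H^2(G_1)$ be the reduction of $c_1(\chi_1)$, and let $y\in H^1(G_1)$ correspond to $\chi_1^2$. The non-vanishing in the next lemma was observed by computer for the group $SG[32,8]$ in \cite[\S6.1]{HU}. We give a direct argument for $G_1$.

\begin{lemma}\label{lem:u}
We have $u^2\neq0$ and $y\cdot H^1(G_1)=0$.
\end{lemma}

\begin{proof}
Suppose that $c_1(\chi_1)^2=2\gamma$ in $H^4(G_1;\bZ)$. On $\la b\ra\cong C_8$, the class $c_1(\chi_1)^2$ is four times a generator. Hence $\gamma$ restricts to the element of order two in $H^4(\la b^2\ra;\bZ)=\cy4$.

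On $\la b^2,t\ra\cong Q_8$ the character $\chi_1$ has order two. There $c_1(\chi_1)^2$ is the Bockstein of the cube of a one-dimensional class, and so it vanishes. Hence the restriction of $\gamma$ to $H^4(Q_8;\bZ)=\cy8$ is divisible by four, and its restriction to $\la b^2\ra$ is zero. This contradiction shows that $u^2\neq0$.

Let $y,y'$ be the basis of $H^1(G_1)$ dual to $b,t$. Then $y^2=0$, because $y$ lifts to $\cy4$. The quotient $G_1/\la b^2\ra$ is dihedral of order $8$, and is generated by the involutions $b$ and $t$. Its extension class is $yy'$, so $yy'=0$.
\end{proof}

\begin{proof}[The proof of Theorem B]
The map $\pi\to G_1\times C_2$ given by $(g_1,er^m)\mapsto(g_1,\det e)$ is a central extension, with kernel $\la r^4,-1\ra\subset G_2$. We factor it through $\pi'=\pi/\la-1\ra$.

The extension $\pi'\to G_1\times C_2$ is obtained by extracting a square root of the character $\chi_1\cdot\det$, so its class is $a^2+u$. This is not a zero divisor in $H^*(G_1)[a]$, and $Sq^1(a^2+u)=0$. The Lyndon--Hochschild--Serre spectral sequence therefore collapses at $E_3$. It shows that $H^*(\pi')$ is a polynomial ring in one variable over
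$$\mathcal B=H^*(G_1)[a]/(a^2+u)=H^*(G_1)\oplus aH^*(G_1).$$

The extension $\pi\to\pi'$ is pulled back from $C_2\wr C_2$, and has class $ay\neq0$. In its spectral sequence $E_3^{0,3}=0$. So the kernel of $H^4(\pi')\to H^4(\pi)$ lies in the ideal generated by $ay$ and $Sq^1(ay)=(a+y)ay$. Now
$$ay\,\mathcal B=uyH^*(G_1)\oplus ayH^*(G_1).$$
By Lemma \ref{lem:u}, the first summand is zero in degree four, and $u^2\neq0$. Hence $a^4=u^2$ is non-zero in $H^4(\pi)$. Lemma \ref{lem:adm} and Theorem A give $\kappa^h_4(\pi)\neq0$.

Finally, put $\tilde b=(b,r)$, $\tilde t=(t,1)$ and $s=(b^2,\diag(1,-1))$. The commutators $[\tilde b,\tilde t\,]$ and $[\tilde b,s]$ show that $[\pi,\pi]=D\times\{\pm1\}$. Thus $\pi^{\ab}=C_8\times C_2\times C_2$, with basis $\tilde b,\tilde t,s$. The element $\tilde b^4$ is an involution, and $\la\tilde t,s\ra\cong Q_8$. So $\tilde b^4$, $\tilde t$ and $s$ are real, and the group \eqref{eq:wh} vanishes.
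\end{proof}

\section{The proof of Theorem C}

Throughout this section $j=2^l\geq4$.

\subsection{The Suzuki $2$-groups}
Let $n=2l+1$ and $F=\bF_{2^n}$. A Sylow $2$-subgroup of $Sz(2^n)$ is isomorphic to $S=F\times F$, with multiplication
$$(a,c)(a',c')=\big(a+a',\ c+c'+a\,(a')^{2^l}\big).$$
Suppose that $(a',c')$ conjugates $(a,c)$ to its inverse, with $a\neq0$. Then $t=a'/a$ satisfies $t+t^{2^l}=1$. This is impossible, because $1$ has non-zero trace to $\bF_2$. Hence every real element of $S$ has $a=0$.

\begin{proposition}\label{prop:suz}
The coordinate $a$, regarded as a class in $H^1(S;F)$, satisfies $a^j\neq0$.
\end{proposition}

\begin{proof}
We filter the cochain complex, in the manner of May's spectral sequence \cite{May}. For $i\in\cy n$, put $a_i=a^{2^i}$ and $c_i=c^{2^i}$, as $F$-valued functions on $S$. The square-free monomials in these functions form a basis for all functions. Tensor products of non-constant square-free monomials thus form a basis for the normalized cochains. The coboundary is induced by the coproduct
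$$a_i\mapsto a_i\otimes1+1\otimes a_i,\qquad c_i\mapsto c_i\otimes1+1\otimes c_i+a_i\otimes a_{i+l}.$$

Give $a_i$ the multidegree $e_i\in\mathbb N^{\cy n}$, and give $c_i$ the multidegree $e_i+e_{i+l}$. The coboundary preserves multidegrees, except when $a_i^2$ has to be rewritten as $a_{i+1}$. This replaces $2e_i$ by $e_{i+1}$, and we call it a \emph{carry}.

Let $\Sigma$ be the set of multidegrees from which $je_0$ can be reached by carries. The basis elements with multidegree outside $\Sigma$ span a subcomplex. Let $\mathcal C$ be the quotient complex. The cocycle $a_0^{\otimes j}$ is the only basis element of multidegree $je_0$, and it spans a subcomplex $\mathcal C_0\subset\mathcal C$. It is enough to show that $H^{j-1}(\mathcal C/\mathcal C_0)=0$.

Filter $\mathcal C/\mathcal C_0$ by the sum of the entries of the multidegree, and then by the number of letters $c_i$. These filtrations are finite in each cochain degree. The associated graded complex is the part, with multidegrees in $\Sigma\smallsetminus\{je_0\}$, of the cobar complex of an exterior algebra on primitive generators $a_i,c_i$. The cohomology of that cobar complex is the polynomial ring on the same generators, each in cohomological degree one. So we must show that no monomial of degree $j-1$ has its multidegree in $\Sigma$.

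Suppose that there is such a monomial, and that $N$ carries are needed to reach $je_0$. Reversing the carries produces a forest of $j$ binary trees, with $N$ internal vertices and $j+N$ leaves. A leaf at depth $d$ contributes $e_{-d}$ to the multidegree. The monomial must have exactly $N+1$ factors $c_i$, and so $N\leq j-2$.

Each factor $c_i$ accounts for two leaves whose depths differ by $\pm l$ modulo $2l+1$. One of these has depth at least $l$. There are thus at least $N+1$ leaves of depth at least $l$, and at most $j-1$ others. Some tree therefore has all its leaves at depth at least $l$. This tree has at least $2^l-1=j-1$ internal vertices, contradicting $N\leq j-2$.
\end{proof}

\begin{proof}[The proof of Theorem C\,\textup{(i)}]
The class $a$ is an $F$-linear combination of homomorphisms $x\colon S\to\cy2$ which factor through $a$. Since $j$ is a power of two, Proposition \ref{prop:suz} shows that $x^j\neq0$ for one of them. Let $L$ be the corresponding real line. Every real element acts trivially on $V=\bH\otimes L$, so $V$ is admissible. Moreover $w_4(V)^{j/4}=x^j\neq0$, and Theorem A applies. The order of $S$ is $2^{4l+2}=4j^4$.
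\end{proof}

\subsection{The lower bound}
Let $P$ be a finite $2$-group, and let $Z$ be its maximal central elementary abelian subgroup. Let $e(P)$ be the top degree of $H^*(Z)\otimes_{H^*(P)}\bF_2$. Kuhn \cite[Theorem 1.7 and \S2.3]{Kuhn}, building on Henn, Lannes and Schwartz \cite{HLS}, proved that the multiplication maps $E\times C_P(E)\to P$ induce an injection
\begin{equation}\label{eq:kuhn}
H^*(P)\to\prod_EH^*(E)\otimes H^{\leq e(P)}(C_P(E)).
\end{equation}
Here $E$ runs over the elementary abelian subgroups, and $H^{\leq d}$ is the quotient by the classes of degree greater than $d$.

\begin{proof}[The proof of Theorem C\,\textup{(ii)}]
Let $P$ be a Sylow $2$-subgroup of $\pi$. Then $\kappa^h_j(P)\neq0$, so $w_4(V)^{j/4}\neq0$ for some admissible representation $V$ of $P$. For an involution $x$ we always have $\nu(x,V')=0$, so $\cd(x,V)$ is even.

On $E\times C_P(E)$, decompose $V=\bigoplus_\lambda L_\lambda\otimes V_\lambda$ according to the characters $\lambda\in H^1(E)$. The evenness just noted says that $\sum_\lambda(\dim_\bH V_\lambda)\lambda=0$. By \eqref{eq:twist}, the class $w_4(V)$ pulls back to $1\otimes w_4(V)$. The injectivity of \eqref{eq:kuhn} now forces $j\leq e(P)$.

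We bound $e(P)$ by Chern classes, as in \cite[\S3.1]{Kuhn}. Let $\lambda_1,\dots,\lambda_c$ be a basis of $H^1(Z)$. For each $i$, choose an irreducible complex representation of $P$ on which $Z$ acts by $\lambda_i$. Its degree satisfies $d_i^2\leq|P|/2^c$, and its top Chern class restricts to $\lambda_i^{2d_i}$. Therefore
$$j\leq\sum_{i=1}^c(2d_i-1)<2c\,2^{-c/2}\sqrt{|P|}\leq\frac3{\sqrt2}\sqrt{|P|},$$
and $|P|>2j^2/9$.
\end{proof}

\section{More information about $\kappa_2$}\label{sec:two}

Let $\pi=SG[128,1377]$. In \cite[Corollary 4.9]{HU} it is deduced from \cite[Lemma 3.4]{HU} that $\kappa^h_2(\pi)=0$. Theorem A gives the following instead.

\begin{proposition}\label{prop:1377}
For this group, $\kappa^h_2$ has rank two and vanishes on the image of $H_2(\pi;\bZ)$.
\end{proposition}

\begin{proof}
Let $a,b,c,d\in H^1(\pi)$ be dual to the generators $x_1,\dots,x_4$ of \cite[\S4.2]{HU}. The group is a central extension of $\pi^{\ab}=(\cy2)^4$, with classes
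$$q_1=a^2+ab+b^2+c^2,\qquad q_2=a^2+ac+b^2,\qquad q_3=a^2+ad+d^2+bc.$$
Its real elements are those with $a=1$ or $a=b=c=0$.

We claim that for every oriented $U$, the class $w_2(U)$ is represented by a quadratic form whose value at each real $x$ is $\frac12\cd(x,U)$ mod $2$. This is clear for sums of real lines, and every quadratic form arises from such a sum. For the real representation underlying a complex one, it follows from \eqref{eq:real}.

The forms $q_1$, $q_2$ and $q_1+q_2$ are non-zero on their radicals, while $q_3$, $q_2+q_3$ and $q_1+q_2+q_3$ are non-singular with Arf invariant one. So the only irreducible real representation still to be considered is the four-dimensional representation $U_0$ of the extraspecial quotient with class $q=q_1+q_3$. It is oriented, and $\frac12\cd(x,U_0)$ is odd exactly when $x$ lies over a non-zero vector with $q=0$. The second cohomology of this quotient is detected on involutions. Hence $w_2(U_0)$ is represented by $q+a^2+ad+d^2$, which has the required values at the real elements. This proves the claim.

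The classes $w_2(U)$ with $U$ admissible are therefore the classes of the quadratic forms vanishing on all real elements. These forms are spanned by $b^2+ab$ and $c^2+ac$. In $H^2(\pi)$ they equal $(a+c)^2$ and $(a+b+c)^2$, which are independent and vanish on integral homology. Now apply Theorem A(i).
\end{proof}

The class on which the simple homomorphism $\kappa_2^s(\pi)$ is shown to be non-zero in \cite[Theorem 3.1 and \S4.2]{HU} is integral. By Proposition \ref{prop:1377} it lies in $\ker\kappa_2^h$. The strict inclusion $\ker\kappa_2^s\subsetneq\ker\kappa^h_2$ of \cite[Corollary D]{HU}, which is the input for \cite{KN}, is thus unaffected.

\end{document}
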